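\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\BunOCT}{\Bun_{\O}^{\bmu}(C,T)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
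\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\title{Equations of the moduli of parabolic bundles \\ on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez Vargas showed that the moduli space of semistable rank 2 parabolic bundles with fixed determinant over a 2-punctured elliptic curve is $\P^1\times\P^1$. We describe this moduli space for every $n$-punctured elliptic curve and all weights. It is a torus quotient of one affine variety in $\C^{3\cdot 2^{n-1}}$, whose ideal is generated by explicit quadrics, cubics and quartics with theta functions as coefficients. For $n=2$ there is one equation, which gives $\P^1\times\P^1$ together with its special curve of bidegree $(2,2)$. For $n=4$ and central weights we obtain a complete intersection of three quadrics in $\P^7$. In rank $r$, with a hyperplane at each puncture, the total coordinate ring is generated in levels at most $r$, which is sharp, with relations in levels at most $5r$.
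\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a complex elliptic curve and $T=t_1+\cdots+t_n$ a reduced divisor, with $n\geq1$. A rank 2 parabolic bundle over $(C,T)$ is a rank 2 vector bundle $E$ with a line $p_i$ in each fiber $E_{t_i}$. Given weights $\bmu\in(0,1)^n$, it is $\bmu$-semistable when all line subbundles $L\subset E$ satisfy
\[
2\deg L+\sum_{p_i\subset L}\mu_i\leq \deg E+\sum_{p_i\not\subset L}\mu_i .
\]
We denote by $\BunOCT$ the moduli space of such bundles with trivial determinant.

For $n=2$, Fern\'andez Vargas \cite{FV} proved that $\BunOCT\cong\P^1\times\P^1$ for all weights, and that the strictly semistable bundles form a curve $\Gamma$ of bidegree $(2,2)$. For $n=3$ and small weights, Boozer \cite{Boozer} identified the moduli space with a blow-up of $(\P^1)^3$ along an elliptic curve. For any $n$ there are special chambers of weights in which it is $(\P^1)^n$, see \cite{FLM}. For central weights and $n\geq3$ it determines $(C,T)$ by \cite{FJ}, so a description valid for all weights has to involve the punctured curve. The case of rank 3 with one puncture is treated in \cite{AKL}.

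We give equations for all $n$ and all weights at once. The weights may be assumed rational, say $\bmu=\lambda/\ell$ with $\lambda\in\mathbb{Z}^n$. Then
\begin{equation}\label{eq:proj}
\BunOCT=\Proj\bigoplus_{k\geq0}R_{k\ell,k\lambda},
\end{equation}
where $R=\bigoplus R_{\ell,\lambda}$ is the total coordinate ring of the stack of parabolic bundles, also known as the algebra of conformal blocks. We call $\ell$ the \emph{level} and $\lambda$ the \emph{weight}.

A subset of $\{1,\ldots,n\}$ is called even or odd according to its cardinality. We write $\one_I$ for the indicator vector of $I$, and $\sd$ for the symmetric difference. Let $P$ be the polynomial ring with a pair of variables $z_I$ of degree $(1,\one_I)$ for each even subset $I$, and one variable $u_J$ of degree $(2,2\cdot\one_J)$ for each odd subset $J$.

\begin{thmx}\label{th:main}
For every $(C,T)$, the ring $R$ is the quotient of $P$ by the ideal generated by:
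\begin{itemize}
\item the quadrics \eqref{eq:quadric} in the variables $z$;
\item the equations \eqref{eq:cubic}, which express $u_Jz_I$ as a cubic in the $z$'s when $|I\sd J|\geq3$;
\item the equations \eqref{eq:quartic}, which express $u_Ju_{J'}$ as a quartic in the $z$'s when $J\neq J'$.
\end{itemize}
Consequently, every moduli space $\BunOCT$ is a GIT quotient by $(\C^*)^{n+1}$ of the subvariety of $\C^{3\cdot2^{n-1}}$ defined by these equations.
\end{thmx}

For $n=2$ the only equation is $u_1u_2=\Gamma(z_\emptyset,z_{12})$, and we recover the description of \cite{FV} (see Section \ref{sec:examples}). The quadric surface $\P^1\times\P^1\subset\P^3$ has the following analogue for four points.

\begin{thmx}\label{th:four}
For $n=4$ and $\bmu=(\frac12,\frac12,\frac12,\frac12)$, the moduli space $\BunOCT$ is a complete intersection of three quadrics in $\P^7$.
\end{thmx}

The method applies in any rank, with bounds independent of the number of points.

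\begin{thmx}\label{th:rank}
Let $r\geq2$, and let $R$ be the total coordinate ring of the stack of rank $r$ bundles over $C$ with trivial determinant and a hyperplane in each fiber over $T$. Then $R$ is generated in levels at most $r$, and a generator of level $r$ is needed. The relations are generated in levels at most $5r$.
\end{thmx}

We do not claim that $5r$ is optimal: for $r=2$, Theorem \ref{th:main} gives $4$. Other flag types and curves of higher genus are not treated here.

The ring $R$ has been studied before. It is finitely generated by \cite{MY}. In rank 2 over $\P^1$, generators were found by Castravet and Tevelev \cite{CT}, and the relations are studied in \cite{SX} and \cite{SV}; our quadrics are elliptic analogues of those of \cite{SV}. In positive genus, the closest results come from the toric degenerations of Manon \cite{Manon1,Manon2}, which bound the degrees of presentations for a \emph{general} punctured curve. In particular, together with \cite{Buczynska}, they give generation in levels at most 2 for rank 2 and general $(C,T)$. Theorem \ref{th:main} holds for every $(C,T)$ and gives the equations.

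Our main external tool is the rank-level duality of Belkale \cite{Belkale} and Marian--Oprea \cite{MO}, in the parabolic form due to Oudompheng \cite{Oudompheng}. It turns linear forms on the level $\ell$ part of $R$ into sections of a vector bundle on the stack of rank $\ell$ bundles. Products in $R$ correspond to direct sums. Over an elliptic curve, the decomposable bundles are dense in this stack or form a divisor. We find generators by showing that sections vanishing on them are zero, and relations by extending sections from them (Section \ref{sec:general}).

\section{The total coordinate ring and elementary transformations}\label{sec:ring}

In this Section we fix $r\geq2$ and recall the results that we use. For a vector bundle $F$ over $C$, put $\mD(F)=\det R\Gamma(C,F)^{-1}$.

\subsection{The total coordinate ring}
Let $\mS$ be the stack of rank $r$ bundles $E$ with trivialized determinant. It is smooth and connected, its regular functions are constant, and its Picard group is generated by $\mD$ (see \cite{LS}). Define
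\[
R_{\ell,\lambda}=H^0\Big(\mS,\ \mD^{\ell}\otimes\bigotimes_i\Sym^{\lambda_i}E_{t_i}\Big),\qquad R=\bigoplus R_{\ell,\lambda}.
\]
An element of $R_{\ell,\lambda}$ is a function of $E$ and of linear forms $\eta_i$ on $E_{t_i}$, homogeneous of degree $\lambda_i$ in $\eta_i$, with values in $\mD(E)^\ell$. The parabolic hyperplane is $\ker\eta_i$.

The ring $R$ is a domain. The space $R_{\ell,\lambda}$ vanishes unless $0\leq\lambda_i\leq\ell$ and $\sum\lambda_i=rd$ for an integer $d$. We call $v=(\ell,d)$ the \emph{class} of its elements, and write $R_v$ for the sum of the $R_{\ell,\lambda}$ of class $v$. We say that $\lambda_i$ is \emph{proper} if $0<\lambda_i<\ell$.

Formula \eqref{eq:proj} follows from \cite{Pauly} and \cite[Section 9]{Teleman}. For $r=2$ and $0\leq\lambda_i\leq\ell$, the Verlinde formula in genus one reads (see \cite{Beauville,LS})
\begin{equation}\label{eq:verlinde}
\dim R_{\ell,\lambda}=\sum_{j=1}^{\ell+1}\prod_{i=1}^n\frac{\sin((\lambda_i+1)x_j)}{\sin x_j},\qquad x_j=\frac{\pi j}{\ell+2}.
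\end{equation}

\subsection{Elementary transformations}\label{sub:elem}
For a subset $K$, let $E_K\subset E$ be the sheaf of sections killed by $\eta_i$ for all $i\in K$. If $Q_i=E_{t_i}/\ker\eta_i$, then $\mD(E_K)=\mD(E)\otimes\bigotimes_{i\in K}Q_i$.

Suppose that $r=2$ and that $K$ is even. Sending $E$ to $E_K$, twisted by a square root of $\O(\sum_{i\in K}t_i)$, is an automorphism of the stack of parabolic bundles. It replaces $Q_i$ by $Q_i^{-1}$ for $i\in K$. Hence it lifts to an automorphism of $R$ which preserves $\ell$ and replaces $\lambda_i$ by $\ell-\lambda_i$ for $i\in K$. Modulo $\ell$, the integer $d$ becomes $d-\sum_{i\in K}\lambda_i$.

\subsection{Rank-level duality}
For $v=(\ell,d)$ with $\ell\geq1$, let $\Bun_v$ be the stack of all bundles $F$ of class $v$, that is, of rank $\ell$ and degree $d$. Put $F_T=\bigoplus F_{t_i}$ and consider the vector bundle
\[
\mV(F)=\mD(F^{\oplus r})\otimes\Lambda^{rd}F_T=\bigoplus_{\lambda}\mV_\lambda(F),\qquad
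\mV_\lambda(F)=\mD(F^{\oplus r})\otimes\bigotimes_i\Lambda^{\lambda_i}F_{t_i}.
\]
The forms $\eta_i$ give a map $R\Gamma(F\otimes E)\to F_T$. Since $\chi(F\otimes E)=rd$, its maximal minors define an element of $\mD(F\otimes E)\otimes\Lambda^{rd}F_T$, which is zero if $H^1(F\otimes E)\neq0$. There is an isomorphism $\mD(F\otimes E)\cong\mD(F^{\oplus r})\otimes\mD(E)^\ell$ over $\Bun_v\times\mS$. We fix a basis of $\mD(\O^{\oplus r})$ and make the isomorphism unique by requiring it to be the obvious one at $E=\O^{\oplus r}$. We obtain
\[
\theta(F)\in\mV(F)\otimes R_v .
\]
Its components $\theta_\lambda(F)$ lie in $\mV_\lambda(F)\otimes R_{\ell,\lambda}$. By construction,
\begin{equation}\label{eq:mult}
\theta(F_1\oplus F_2)=\theta(F_1)\wedge\theta(F_2).
\end{equation}
We use the usual sign rule for determinant lines. The two factors of $\mV$ have the same parity, so this product is commutative.

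\begin{theorem}[Oudompheng, \cite{Oudompheng}]\label{th:duality}
The map $R_{\ell,\lambda}^*\to H^0(\Bun_v,\mV_\lambda)$ defined by $\theta_\lambda$ is an isomorphism.
\end{theorem}

This is the case of the parabolic rank-level duality in which each Young diagram is a single row. We will use two consequences.
\begin{itemize}
\item As $F$ runs over a dense open subset of $\Bun_v$, the coefficients of $\theta(F)$ span $R_v$.
\item For a vector space $U$, every section of $\mV_\lambda\otimes U$ is the image of $\theta_\lambda$ under a linear map $R_{\ell,\lambda}\to U$.
\end{itemize}

\section{Vector bundles over elliptic curves}\label{sec:bundles}

\subsection{A vanishing lemma}
Let $\ell\geq2$. A \emph{Hecke line} in $\Bun_v$ is a pencil of bundles $F'\subset F\subset F''$, where $F''/F'\cong\O_x^{\oplus2}$ for some $x\in C$. These lines form a connected family. The \emph{level} of a line bundle on $\Bun_v$ is its degree on them. For a fixed bundle $G$, both $\mD(F\otimes G)$ and $\mD(F^*\otimes G)$ have level $\rk G$. The line bundles $\det F_x$, and those coming from $\Pic^d(C)$, have level $0$.

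An \emph{evaluation bundle} is a tensor product of exterior powers $\Lambda^jF_x$ at distinct points $x$. It is \emph{proper} if $0<j<\ell$ for one of its factors. The following is an instance of the usual Borel--Weil--Bott argument.

\begin{lemma}\label{lem:vanishing}
Let $\mL$ be a line bundle of level $k$ and $\mE$ an evaluation bundle. Over the preimage in $\Bun_v$ of any open subset of $\Pic^d(C)$, the bundle $\mL\otimes\mE$ has
\begin{enumerate}
\item no sections if $k<0$;
\item no cohomology if $-\ell<k<0$, or if $k=0$ and $\mE$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in C$ and $0<j<\ell$, consider the Grassmann bundle of rank $j$ quotients $F_x\to Q$. It has a second fibration, given by $F'=\ker(F\to Q)$, whose fibers are the Grassmannians of subspaces $Q\subset F'(x)_x$. On these fibers $\det F$ is constant, $\mL=\O(k)$, $\det Q=\O(-1)$, and evaluation bundles at points other than $x$ are trivial.

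If $k<0$, take $j=1$ and a point $x$ not occurring in $\mE$. The pullback of $\mL\otimes\mE$ has the same cohomology, and on the fibers $\P^{\ell-1}$ it is a sum of copies of $\O(k)$. If $k=0$ and $\Lambda^jF_x$ is a proper factor of $\mE$, replace this factor by $\det Q$. The cohomology is unchanged, and on the fibers we get copies of the acyclic bundle $\O(-1)$.
\end{proof}

\subsection{The unstable locus}
Put $\langle(\ell,d),(\ell',d')\rangle=\ell d'-\ell'd$. This is the Euler form of the corresponding bundles. A primitive class $e$ of rank at least $2$ has a unique decomposition $e=e'+e''$ into classes of positive rank with $\langle e',e''\rangle=1$. We call $e'$ and $e''$ the \emph{parents} of $e$. Suppose that $e=pa+qb$ with $p,q>0$, where $a$ and $b$ have positive rank and $\langle a,b\rangle=\pm1$. Decomposing the vector $(p,q)$ in the same way, we see that the parents of $e$ are nonnegative combinations of $a$ and $b$.

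From now on we write $v=he$, with $e$ primitive and $h\geq1$. We use the following facts (see \cite{Atiyah,Tu}). Harder--Narasimhan filtrations split. Stable bundles of class $e$ are classified by their determinant. Semistable bundles of class $he$ correspond to torsion sheaves of length $h$ on this curve of stable bundles. In particular, a general bundle of class $v$ is a sum of $h$ distinct stable bundles.

Let $Z\subset\Bun_v$ be the reduced substack of unstable bundles.

\begin{proposition}\label{prop:unstable}
The codimension of $Z$ is at least $h$. Suppose that $h\leq2$ and $\rk e\geq2$, and let $Z^\circ$ be the union of the Harder--Narasimhan strata of codimension $h$.
\begin{enumerate}
\item The points of $Z^\circ$ are the sums $F_1\oplus F_2$ of two stable bundles of classes $(e',e'')$ if $h=1$, and of classes $(e',e+e'')$ or $(e+e',e'')$ if $h=2$.
\item Locally over $\Pic^d(C)$, the substack $Z$ is the complete intersection of $h$ sections of line bundles of level $\ell/h$. If $h=1$, then $\O(Z)$ has level $\ell$.
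\item A general point of a stratum of codimension $h+1$ has a smooth analytic chart $B\times\C^{h+1}$ in which $Z$ is the product of $B$ with a union of coordinate axes. Over $B\times\{0\}$ the bundle is a sum of three stable bundles, and along each axis one of them remains a direct summand.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut the Harder--Narasimhan polygon of an unstable stratum into primitive steps $v_1,\ldots,v_s$, with $s\geq2$. The codimension of the stratum is $\sum_{i<j}|\langle v_i,v_j\rangle|$, which is twice the area of the polygon. By Pick's formula it equals $h+s-2+2N$, where $N$ is the number of interior lattice points. This gives the first assertion. In codimension $h$ we have $s=2$, and after ordering, $\langle v_1,e\rangle=\langle e,v_2\rangle=1$. This gives (1).

For (2), choose distinct stable bundles $G_1,\ldots,G_h$ of class $e$. The determinant $\sigma_j$ of $R\Hom(G_j,F)$ is a section of a line bundle of level $\ell/h$. It vanishes if $F$ is unstable. If $F$ is semistable, it vanishes exactly when $G_j$ is a stable factor of $F$. So $Z$ is the common zero set of the $\sigma_j$ over the open set $\det F\not\cong\bigotimes\det G_j$.

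It remains to see that this complete intersection is generically reduced. At $F_1\oplus F_2\in Z^\circ$, the space $\Ext^1(F_2,F_1)\cong\C^h$ is a transversal slice, meeting $Z$ only at $0$. On it, $\sigma_j$ is the connecting map between the lines $\Hom(G_j,F_2)$ and $\Ext^1(G_j,F_1)$, so it is a linear form. These $h$ forms have no common zero except $0$, hence they are independent. For $h=1$, the divisor of $\sigma_1$ is $Z$ plus a multiple of a fiber of $\det$, which gives the level of $\O(Z)$.

In (3) we have $s=3$, and the three numbers $|\langle v_i,v_j\rangle|$ add up to $h+1$. If one of them is zero, the other two are equal. So they are $(0,1,1)$ or $(1,1,1)$. A general member of the stratum is a sum of three distinct stable bundles. Let $B$ parametrize the deformations of the summands, and let $\C^{h+1}$ be the sum of the lines $\Ext^1$ between different summands. The iterated extensions over $B\times\C^{h+1}$ form a versal family.

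The torus $(\C^*)^3$ acts on the $h+1$ lines with pairwise independent characters, so its orbits off the axes have dimension $2$. As $Z$ is invariant and of codimension $h$, over a general point of $B$ it is a union of axes. Along an axis only one extension class is nonzero, so the third summand splits off.
\end{proof}

\section{Generators and relations in arbitrary rank}\label{sec:general}

\subsection{Generators}

\begin{proposition}\label{prop:gen}
If $h\geq2$, then $R_v=(R_e)^h$. If $h=1$, then $R_{\ell,\lambda}\subset R_{e'}R_{e''}$ provided that $\ell>r$, or that $\ell=r$ and some $\lambda_i$ is proper.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:mult} and Theorem \ref{th:duality}, since a general bundle is a sum of $h$ bundles of class $e$.

Let $h=1$, and take a linear form on $R_{\ell,\lambda}$ which vanishes on the products. By \eqref{eq:mult} and Proposition \ref{prop:unstable}, the corresponding section of $\mV_\lambda$ vanishes on $Z$. The bundle $\mV_\lambda(-Z)$ is an evaluation bundle twisted by a line bundle of level $r-\ell$. By Lemma \ref{lem:vanishing} the section is zero, and so is the linear form.
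\end{proof}

\subsection{A criterion for the absence of new relations}
Let $S\to R$ be a surjection of algebras graded by $(\ell,\lambda)$, with finite-dimensional graded pieces. Fix a degree $(\ell,\lambda)$, of class $v=he$, and assume that $S\to R$ is \emph{bijective in all levels less than $\ell$}. If $h\leq2$, assume also that $\rk e\geq2$.

For bundles of rank less than $\ell$, we now regard $\theta$ as having coefficients in $S$. Any decomposition $F=F_1\oplus F_2$ of a bundle of class $v$ then gives an element
\[
\tilde\theta(F_1,F_2)=\big(\theta(F_1)\wedge\theta(F_2)\big)_\lambda\in\mV_\lambda(F)\otimes S_{\ell,\lambda}.
\]
A \emph{standard product} is a product of $h$ elements of class $e$ if $h\geq3$. If $h\leq2$, it is a product of two elements whose classes are as in Proposition \ref{prop:unstable}(1).

\begin{proposition}\label{prop:criterion}
The map $S_{\ell,\lambda}\to R_{\ell,\lambda}$ is bijective under the following conditions:
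\begin{enumerate}
\item[(i)] $S_{\ell,\lambda}$ is spanned by standard products;
\item[(ii)] if $h\leq2$, then $\ell>hr$, or $\ell=hr$ and some $\lambda_i$ is proper;
\item[(iii)] if $h\leq2$, then for all $F_1\oplus F_2\in Z^\circ$, the element $\tilde\theta(F_1,F_2)$ is killed by $\Hom(F_1,F_2)$, acting on $\Lambda^\bullet F_T$ by derivations.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a section $\tilde\theta$ of $\mV_\lambda\otimes S_{\ell,\lambda}$ over $\Bun_v$ whose coefficients span all standard products of weight $\lambda$. By Theorem \ref{th:duality}, it is the image of $\theta_\lambda$ under a linear map $R_{\ell,\lambda}\to S_{\ell,\lambda}$. This map is onto by (i), and the result follows by comparing dimensions.

Let $h\geq3$. On a sum of $h$ distinct stable bundles, define $\tilde\theta$ as the weight $\lambda$ part of the product of their $\theta$'s. Near a semistable bundle with two non-isomorphic stable factors, the universal family splits \'etale locally as $F_1\oplus F_2$, according to the support of the corresponding torsion sheaf. There $\tilde\theta(F_1,F_2)$ is a regular extension of $\tilde\theta$. The remaining semistable bundles have codimension $h-1\geq2$, and the unstable ones have codimension at least $h$. So $\tilde\theta$ extends to the smooth stack $\Bun_v$.

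Let $h\leq2$. The automorphism group of a point of $Z^\circ$ is $(\C^*)^2\ltimes\Hom(F_1,F_2)$. By (iii), the elements $\tilde\theta(F_1,F_2)$ descend to a section over $Z^\circ$.

Take a chart as in Proposition \ref{prop:unstable}(3). Along each branch of $Z$ the family is a direct sum, so our section extends regularly to that branch. Over $B\times\{0\}$, all these extensions equal the weight $\lambda$ part of the product of the $\theta$'s of the three summands, by \eqref{eq:mult} in lower levels. Functions on coordinate axes which agree at the origin glue on their union. So the section is regular outside codimension $2$ in $Z$. It extends to all of $Z$, which is Cohen--Macaulay.

Finally, tensor $\mV_\lambda$ with the Koszul complex of the equations in Proposition \ref{prop:unstable}(2). The terms other than $\mV_\lambda$ are evaluation bundles twisted by line bundles of levels $r-\ell/h$ and $r-\ell$. They have no cohomology, by (ii) and Lemma \ref{lem:vanishing}. Hence, locally over $\Pic^d(C)$, our section extends uniquely from $Z$ to $\Bun_v$. The extensions glue by uniqueness.
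\end{proof}

Condition (iii) often follows from the relations of lower level.

\begin{lemma}\label{lem:invariance}
Let $h\leq2$ and $\ell\geq3$. Consider a stratum of $Z^\circ$ and put $\delta=|\rk F_1-\rk F_2|$. Condition \textup{(iii)} holds on this stratum in each of the following cases:
\begin{enumerate}
\item $\delta>r$;
\item $r=2$ and $h=2$;
\item $r=2$, $\delta=2$, and some $\lambda_i$ equals $\ell/2$;
\item $\ell>5r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two classes can be written $a$ and $a+hb$, where $a$ and $b$ have positive rank and $\langle a,b\rangle=\pm1$. Thus $\delta=h\rk b$.

Call the summands $F'$ and $F''$, in either order, with ranks $\ell'\geq2$ and $\ell''$. Fix the stable bundle $F''$, and let $F'$ vary in the whole stack of bundles of its class. That class is primitive, so its unstable locus $Z'$ is an irreducible divisor of level $\ell'$.

Let $\mH$ be the relative sheaf $\Hom(F_1,F_2)$ on this stack. It is reflexive of rank $h$. The relative sheaf $\Ext^1(F_1,F_2)$ is supported on $Z'$; let $k\geq0$ be its generic length. Comparing with the determinant of cohomology, we find that $\det\mH^*$ has level $\ell''-k\ell'$. We must show that the map
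\[
o:\mH\to\mV_\lambda\otimes S_{\ell,\lambda},\qquad f\mapsto f\cdot\tilde\theta(F_1,F_2),
\]
is zero.

At a general point of $Z'$ we have $F'=G_1\oplus G_2$, and correspondingly $f=f_1+f_2$. There $\tilde\theta$ is the weight $\lambda$ part of $\theta(F''\oplus G_1)\wedge\theta(G_2)$. The first factor has level less than $\ell$, so it is invariant under the automorphisms of $F''\oplus G_1$. Hence $f_1$ kills $\tilde\theta$, and so does $f_2$ by symmetry. Thus $o$ vanishes along $Z'$.

Outside codimension $2$ we have $\mH^*=\Lambda^{h-1}\mH\otimes\det\mH^*$. So the components of $o$ are sections of bundles $\Lambda^{h-1}\mH\otimes\mL\otimes\mE$, where $\mE$ is an evaluation bundle at points of $T$ and $\mL$ has level
\[
\kappa=r+\ell''-(k+1)\ell'.
\]
If $h=2$, evaluate $\mH$ at an arbitrary point $x\notin T$. This replaces $\mH$ by copies of $F'_x$ or of its dual, which is a proper evaluation factor up to a twist of level $0$. The sections so obtained extend over codimension $2$. By Lemma \ref{lem:vanishing}, we conclude that $o=0$ if $\kappa<0$. The same holds for $\kappa=0$ if $h=2$ or if all the bundles $\mE$ are proper.

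Take for $F'$ the summand of larger rank. Then $\kappa\leq r-\delta$, which proves (1) and (2). In case (3) we have $\ell''<\lambda_i<\ell'$. So only powers $\Lambda^jF'_{t_i}$ with $0<j<\ell'$ occur in $\Lambda^{\lambda_i}F_{t_i}$, and every $\mE$ is proper.

In case (4) we may assume that $\delta\leq r$. Take for $F'$ the summand of class $a$, so that $\ell'>2r$. The parents of $a$ are $b$ and $a-b$. The slope of $F''$ lies strictly between those of $a$ and $b$, so $\Ext^1(F_1,F_2)\neq0$ along $Z'$. Therefore $k\geq1$ and $\kappa\leq r+\delta-\ell'<0$.
\end{proof}

\subsection{The bounds in rank $r$}

\begin{proof}[Proof of Theorem \ref{th:rank}]
Proposition \ref{prop:gen} gives generation in levels at most $r$. The bundle $E_{\{1\}}$ has degree $-1$. By Proposition \ref{prop:unstable}(2), the equation of the locus where it is unstable is a nonzero element of $R_{r,(r,0,\ldots,0)}$. Its class is $(r,1)$. A product of this degree would have a factor with $\lambda_1=r$ and level less than $r$, which is zero. So a generator of level $r$ is needed.

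Let $S$ be the algebra generated by the levels $1,\ldots,r$ of $R$, subject to all the relations of level at most $5r$. We show that $S\to R$ is bijective by induction on the level $\ell>5r$. Condition (ii) of Proposition \ref{prop:criterion} is clear, and (iii) is Lemma \ref{lem:invariance}(4). It remains to check (i).

Call a primitive class \emph{short} if its rank is at most $r$, and order the short classes by slope. As in any Farey sequence, consecutive short classes satisfy $\langle a,b\rangle=1$. Repeated use of Proposition \ref{prop:gen} gives
\begin{equation}\label{eq:farey}
R_{pa+qb}=(R_a)^p(R_b)^q\qquad(p,q\geq0).
\end{equation}
In particular, $S$ is spanned by products of elements of short classes.

Suppose that two factors of such a product have classes which are neither equal nor consecutive. Their product has level at most $2r$, so we may rewrite it in $S$ using \eqref{eq:farey}. By convexity, this strictly lowers the sum over the factors of $(\text{degree})^2/\text{rank}$. Only finitely many values occur, so we end with products of factors of two consecutive classes $a$ and $b$.

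The class $e$ is a nonnegative combination of $a$ and $b$. If $h\leq2$, then $e$ is not short, and the same is true of its parents. So the factors can be grouped into a standard product.
\end{proof}

\section{The equations in rank 2}\label{sec:ranktwo}

From now on $r=2$. By Proposition \ref{prop:gen}, the ring $R$ is generated by the spaces $R_{1,\one_I}$ with $I$ even and $R_{2,2\cdot\one_J}$ with $J$ odd. By \eqref{eq:verlinde}, they have dimensions $2$ and $1$. This gives a surjection $P\to R$, and elementary transformations act compatibly on $P$.

\subsection{Coordinate systems}
Write $C=\C/(\mathbb{Z}+\mathbb{Z}\tau)$, with origin outside $T$, and lift the points $t_i$ to $\C$. Let $[x]$ be the odd theta function, normalized to have derivative $1$ at $0$. Let $L(k,c)$ be the line bundle whose sections transform like $[x]^{k-1}[x-c]$. For a subset $I$, put
\[
t_I=\sum_{i\in I}t_i,\qquad \pi_I(x)=\prod_{i\in I}[x-t_i],\qquad \Delta_I=\prod_{i<j\ \mathrm{in}\ I}[t_i-t_j].
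\]

A general point of $\mS$ is $E=L(0,-\xi)\oplus L(0,\xi)$. We write $\eta_i(f,g)=\alpha_if(t_i)+\beta_ig(t_i)$. Elements of $R$ are determined by their expressions in the coordinates $(\xi,\alpha,\beta)$. For $I$ even and $s\in\C$, define
\begin{equation}\label{eq:z}
z_I(s)=\sum_{\substack{I=M\sqcup N\\|M|=|N|}}
\frac{\big[s+\xi+\frac{t_M-t_N}{2}\big]\,\big[s-\xi-\frac{t_M-t_N}{2}\big]}{\prod_{i\in M,\,j\in N}[t_i-t_j]}\prod_{i\in M}\alpha_i\prod_{j\in N}\beta_j .
\end{equation}

\begin{lemma}\label{lem:coordinates}
In a suitable trivialization of $\mD(E)$, and up to a nonzero constant,
\[
\theta(L(k,-c))=\sum_{|I|=2k}\Delta_I\,z_I(c+t_I/2)\,\mathbf e_I,
\]
where $(\mathbf e_I)$ is the standard basis of $\Lambda^{2k}\C^n$.
\end{lemma}

\begin{proof}
For $k\geq1$, a basis of $H^0(L(k,-c))$ satisfies the classical identity
\[
\det(f_i(x_j))=\mathrm{const}\cdot[c+x_1+\cdots+x_k]\prod_{i<j}[x_i-x_j],
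\]
as one sees by comparing zeros. Apply it to the two summands of $L(k,-c)\otimes E$ and use Laplace expansion. This gives the formula up to a nowhere vanishing function of $\xi$. For $k=0$, the same holds because both sides vanish simply along $\xi=\pm c$.

Choose the trivialization so that this function is $1$ for one pair $(k,c)$. Translating $\xi$ by a period, with the induced change of $(\alpha,\beta)$, multiplies \eqref{eq:z} by a factor independent of $I$ and $s$. So for every $(k,c)$ the function is doubly periodic, hence constant.
\end{proof}

As a function of $s$, the expression $z_I(s)$ is an even theta function of order $2$. Its two coefficients in a basis of $H^0(L(2,0))$ are the pair of variables $z_I$. We also regard $z_I(s)$ as a linear form in these variables.

For $A$ odd, treat $x\in\C$ as one more marked point, with linear form $(\alpha,\beta)$. Let $\psi_A(x;s)\in\C^2$ be the pair of coefficients of $\alpha$ and $\beta$ in $\pi_A(x)\,z_{A\cup\{x\}}(s+x/2)$. Inspection of \eqref{eq:z} shows that it is a holomorphic section of $L\big(\frac{|A|+1}{2},\frac{t_A}{2}-s\big)\otimes E$, and that
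\begin{equation}\label{eq:values}
\begin{aligned}
\psi_A(t_i;s)&=\kappa_{A,i}\,z_{A\sd i}(s+t_i/2)\,(\beta_i,-\alpha_i)&&\text{for } i\in A,\\
\eta_i(\psi_A(t_i;s))&=\kappa_{A,i}\,z_{A\sd i}(s+t_i/2)&&\text{for } i\notin A.
\end{aligned}
\end{equation}
Here $\kappa_{A,i}=(-1)^{(|A|-1)/2}$ for $i\in A$, and $\kappa_{A,i}=\pi_A(t_i)$ for $i\notin A$.

For $A$ and $B$ odd, put $m=|A\sd B|$, $y=s+s'+t_{A\sd B}/2$, and
\[
w_{AB}(x;s,s')=\frac{\psi_A(x;s)\wedge\psi_B(x;s')}{\pi_{A\cup B}(x)}.
\]
In the variable $x$, this is a meromorphic section of $L(1-m/2,-y)$. By \eqref{eq:values}, it has only simple poles, at the points of $A\sd B$. The residues are
\begin{equation}\label{eq:rho}
\rho_i=z_{A\sd i}(s+t_i/2)\,z_{B\sd i}(s'+t_i/2)\times
\begin{cases}
\kappa_{A,i}/\pi_{A\setminus(B\cup i)}(t_i)& \text{for } i\in A\setminus B,\\
-\kappa_{B,i}/\pi_{B\setminus(A\cup i)}(t_i)& \text{for } i\in B\setminus A.
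\end{cases}
\end{equation}

If $A=B$, there are no poles, so $w_{AA}$ is a multiple of $[x+s+s']$. It is also antisymmetric in $s$ and $s'$, and a section of $L(2,-x)$ in each of them. Therefore
\begin{equation}\label{eq:u}
w_{AA}(x;s,s')=[s-s']\,[x+s+s']\,u_A
\end{equation}
for an element $u_A\in R_{2,2\cdot\one_A}$. When $E_A$ is stable, the sections $\psi_A(\cdot\,;s)$ and $\psi_A(\cdot\,;s')$ span non-isomorphic line subbundles of $E_A$ for general $s,s'$. So $u_A\neq0$, and we take it as our variable. For instance, $u_1=-[2\xi]\alpha_1\beta_1$.

If $A\neq B$, then $[x]^{m/2-1}w_{AB}$ is a meromorphic section of $L(0,-y)$. For $[y]\neq0$ it is determined by its residues:
\begin{equation}\label{eq:w}
w_{AB}(x;s,s')=\sum_{i\in A\sd B}\Big(\frac{[t_i]}{[x]}\Big)^{m/2-1}\frac{[x-t_i+y]}{[x-t_i]\,[y]}\,\rho_i .
\end{equation}

\subsection{The three families of equations}
In this subsection, $\rho_i$, $w_{AA}$ and $w_{AB}$ stand for the elements of $P$ given by \eqref{eq:rho}, \eqref{eq:u} and \eqref{eq:w}. The subsets $A\neq B$ are odd, and the parameters $x,s,s',s_j$ are general complex numbers.

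\smallskip
\noindent\textbf{Quadrics.} For $m\geq4$, the residue theorem gives
\begin{equation}\label{eq:quadric}
\sum_{i\in A\sd B}g(t_i)\,\rho_i=0\qquad\text{for all } g\in H^0(L(m/2-1,y)).
\end{equation}

\noindent\textbf{Cubics.} Three vectors of a plane satisfy $(\psi_1\wedge\psi_2)\psi_3=(\psi_1\wedge\psi_3)\psi_2-(\psi_2\wedge\psi_3)\psi_1$. Apply this to $\psi_A(x;s_1)$, $\psi_A(x;s_2)$ and $\psi_B(x;s_3)$. Divide by $\pi_A(x)$, and set $x=t_i$ with $i\notin A\sd B$. Writing $\hat s=s+t_i/2$ and using \eqref{eq:values}, we get
\begin{multline}\label{eq:cubic}
\kappa_{B,i}\,w_{AA}(t_i;s_1,s_2)\,z_{B\sd i}(\hat s_3)\\
=\kappa_{A,i}\,\pi_{B\setminus A}(t_i)\Big(w_{AB}(t_i;s_1,s_3)\,z_{A\sd i}(\hat s_2)-w_{AB}(t_i;s_2,s_3)\,z_{A\sd i}(\hat s_1)\Big).
\end{multline}
When $|I\sd J|\geq3$, take $i\in I\sd J$, $A=J$ and $B=I\sd i$. The equation then expresses $u_Jz_I$ as a cubic in the $z$'s.

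\smallskip
\noindent\textbf{Quartics.} Write $w^{jk}$ for $w(x;s_j,s_k)$. The Pl\"ucker relation between four vectors of a plane gives
\begin{equation}\label{eq:quartic}
w_{AA}^{12}\,w_{BB}^{34}=\pi_{A\sd B}(x)\big(w_{AB}^{13}\,w_{AB}^{24}-w_{AB}^{14}\,w_{AB}^{23}\big).
\end{equation}
This expresses $u_Au_B$ as a quartic in the $z$'s.

\smallskip
All these equations hold in $R$. We need three properties of the quadrics.

\begin{lemma}\label{lem:quadrics}
Let $\mathcal Q\subset P$ be the span of the quadrics \eqref{eq:quadric}.
\begin{enumerate}
\item Elementary transformations preserve $\mathcal Q$.
\item If $|I|\geq|I'|+4$, then modulo $\mathcal Q$ any product $z_Iz_{I'}$ is a combination of products indexed by sets of sizes $|I|-2$ and $|I'|+2$.
\item If $L_1$ and $L_2$ are line bundles of degrees $k$ and $k+1$, then $\Hom(L_1,L_2)$ kills $\theta(L_1)\wedge\theta(L_2)$ modulo $\mathcal Q$.
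\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quadrics have an intrinsic description. Up to a constant, $\psi_A$ is the section which Cramer's rule attaches to a twist $L\otimes E_A$ of Euler characteristic $1$. Likewise, $z_{A\sd i}(s+t_i/2)$ is the determinant of cohomology of the elementary transform of $L\otimes E_A$ at $t_i$. At each point of $A\sd B$, the value of $\psi_A\wedge\psi_B$ is a nonzero multiple of the product of two such determinants. The quadrics are the linear relations which the residue theorem imposes on these values. An elementary transformation permutes the parabolic bundles $E_A$ up to twist, so it preserves this construction.

(2) Choose $i\in I\setminus I'$, and put $A=I\setminus i$ and $B=I'\cup i$. Then $i\in B\setminus A$ and $|B\setminus A|\leq m/2-1$. For general $y$, some $g$ vanishes at the other points of $B\setminus A$ but not at $t_i$. Then \eqref{eq:quadric} expresses $z_I(s+t_i/2)z_{I'}(s'+t_i/2)$ through the terms indexed by $A\setminus B$, which have the required sizes.

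(3) Write $L_1=L(k,-c_1)$ and $L_2=L(k+1,-c_2)$, and let $f\in H^0(L(1,c_1-c_2))$. It acts by the derivation $\mathbf e_i\mapsto f(t_i)\mathbf e'_i$, where $\mathbf e_i$ and $\mathbf e'_i$ are the bases of the fibers of $L_1$ and $L_2$. Let $|A|=2k-1$ and $|B|=2k+3$. By Lemma \ref{lem:coordinates}, the coefficient of $\mathbf e_A\wedge\mathbf e'_B$ in the result is a constant times
\[
\sum_{i\in B\setminus A}\frac{f(t_i)\,\pi_A(t_i)}{\pi_{B\setminus i}(t_i)}\,
z_{A\cup i}\Big(c_1+\frac{t_A+t_i}{2}\Big)\,z_{B\setminus i}\Big(c_2+\frac{t_B-t_i}{2}\Big).
\]
The functions $z_I(s)$ are even. So up to sign this is \eqref{eq:quadric}, with $s=c_1+t_A/2$, $s'=-c_2-t_B/2$ and $g=f\pi_{A\setminus B}$.
\end{proof}

\subsection{Completeness of the equations}

\begin{proof}[Proof of Theorem \ref{th:main}]
Call a homogeneous ideal contained in $\ker(P\to R)$ \emph{admissible} if it contains $\mathcal Q$, and if modulo it the products $u_Jz_I$ with $|I\sd J|\geq3$ and $u_Ju_{J'}$ with $J\neq J'$ are polynomials in the $z$'s. The ideal in the statement is admissible. Let $S$ be the quotient by an admissible ideal. We prove that $S_{\ell,\lambda}\to R_{\ell,\lambda}$ is bijective, by induction on $\ell$, for all $T$ and all such ideals simultaneously. This is clear for $\ell\leq1$.

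By Lemma \ref{lem:quadrics}(1), elementary transformations preserve admissibility. We may also add a marked point of weight $0$, since an admissible ideal extends by adding relations of positive weight at the new point. Using such a point to correct parities, we may replace $\lambda_i$ by $\ell-\lambda_i$ on \emph{any} set of the original indices.

\smallskip
\emph{At most one $\lambda_i$ is proper.} We reduce to $\lambda=(\lambda_1,0,\ldots,0)$, correcting the parity with the index $1$. Only $z_\emptyset$ and $u_1$ occur in this degree. They are algebraically independent in the domain $R$, because binary forms split into linear factors and $u_1$ has positive weight. From now on we assume that at least two of the $\lambda_i$ are proper.

\smallskip
\emph{Conditions \textup{(ii)} and \textup{(iii)} of Proposition \ref{prop:criterion}.} If $\ell=2$, we arrange that $d$ is odd. Then (iii) is Lemma \ref{lem:quadrics}(3).

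Let $\ell\geq3$. By Lemma \ref{lem:invariance}, condition (iii) holds unless $h=1$ and $\delta\in\{1,2\}$. In this bad case $\delta\equiv\ell\pmod2$, so the ranks of the parents are determined by $\ell$. Each of these ranks $\ell'$ satisfies $\ell'd\equiv\pm1\pmod\ell$. Hence at most two residues of $d$ modulo $\ell$ are bad.

By Section \ref{sub:elem}, we can subtract from $d$ any subset sum of the $\lambda_i$, modulo $\ell$. If these sums take three values, we avoid the bad residues. Otherwise, since two of the $\lambda_i$ are proper, all the proper ones equal $\ell/2$. Then $\ell$ is even, so $\delta=2$ in the bad case, and Lemma \ref{lem:invariance}(3) gives (iii).

In all cases, $h\leq2$ implies $\rk e\geq2$, that is, $\ell\geq2h$. So (ii) holds as well.

\smallskip
\emph{Condition \textup{(i)}.} By admissibility, $S_{\ell,\lambda}$ is spanned by monomials in the $z$'s, and by monomials in a single $u_J$ and the variables $z_{J\sd i}$. Apply Lemma \ref{lem:quadrics}(2) repeatedly to those of the first kind; each step lowers $\sum|I|^2$. We are left with monomials whose factors have classes among
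\[
(1,k),\qquad(2,2k+1),\qquad(1,k+1)
\]
for a single $k$. Pair as many factors of class $(1,k)$ as possible with factors of class $(1,k+1)$. The monomial becomes a product of $p$ elements of class $a=(2,2k+1)$ and $q$ elements of one class $b$ of rank $1$, with $\langle a,b\rangle=\pm1$. Thus $h=\gcd(p,q)$.

If $h\geq3$, these elements can be grouped into $h$ factors of class $e$. If $h\leq2$, then $p>0$ because $\rk e\geq2$. For $q>0$, the parents of $e$ are nonnegative combinations of $a$ and $b$, so the product is standard. For $q=0$, the monomial is not a power of $u_J$, since it has proper weights. It therefore contains a factor of class $(1,k)$, which is a parent of $e=a$. Splitting off this factor shows that the product is standard.

Proposition \ref{prop:criterion} now completes the induction. The assertion about moduli spaces follows from \eqref{eq:proj}.
\end{proof}

\section{The geometry for two and four points}\label{sec:examples}

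\subsection{Two points}
For $n=2$ there are no quadrics and no cubics. Hence
\[
R=\C[z_\emptyset,z_{12},u_1,u_2]\big/\big(u_1u_2-\Gamma(z_\emptyset,z_{12})\big),
\]
where $\Gamma$ is the form of bidegree $(2,2)$ given by \eqref{eq:quartic}. If $\lambda_1\geq\lambda_2$ have the same parity, then $R_{\ell,\lambda}$ is $u_1^{(\lambda_1-\lambda_2)/2}$ times the space of forms of bidegree $(\ell-\lambda_1,\lambda_2)$ in $(z_\emptyset,z_{12})$. The case $\lambda_1\leq\lambda_2$ is symmetric. By \eqref{eq:proj}, the moduli space is $\P^1\times\P^1$ for all weights.

The element $u_i$ is the equation of the locus where $E_{\{i\}}$ is unstable. For semistable $E$, this means that $p_i$ lies on a line subbundle of degree $0$. So for $\mu_1=\mu_2$ the strictly semistable locus is $u_1u_2=0$, which is the curve $\Gamma=0$. This is the description obtained in \cite{FV}.

\subsection{Four points}

\begin{proof}[Proof of Theorem \ref{th:four}]
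Put $V_k=R_{2k,(k,k,k,k)}$. Its class is $2k\cdot(1,1)$. By Proposition \ref{prop:gen}, it is spanned by monomials in the $z_I$ with $|I|=2$. The four weights are equal, so complementary pairs $I$ and $I^c$ occur equally often in such a monomial. Hence $\bigoplus V_k$ is generated by $V_1$, and $V_1$ is spanned by the products $z_Iz_{I^c}$.

Formula \eqref{eq:verlinde} gives
\[
\dim V_k=\sum_{j=0}^{k}\sin^{-4}\frac{(2j+1)\pi}{2k+2}=\frac{(k+1)^4+2(k+1)^2}{3}.
\]
In particular $\dim V_1=8$ and $\dim V_2=33$. So the moduli space is a nondegenerate fourfold $X\subset\P^7$ of degree $8$, and the quadrics containing it form a space of dimension $3$.

These quadrics involve all eight variables. Indeed, the ratio of the two components of $z_I$ depends on $\eta_i$ for $i\in I$, because $u_{I\setminus i}\neq0$, while that of $z_{I^c}$ does not. So the four entries of the $2\times2$ matrix $z_Iz_{I^c}$ are linearly independent, and its determinant is a quadric of rank $4$ containing $X$. The entries of the three matrices together span $V_1$.

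Let $Y$ be an irreducible component, containing $X$, of the intersection of the three quadrics. Suppose that $Y\neq X$. All quadrics containing $X$ are irreducible, so $Y$ has codimension $2$. It is nondegenerate, so its degree is $3$ or $4$. In degree $4$ it would be the complete intersection of two of the quadrics, and the third would depend on them. In degree $3$ it is a variety of minimal degree, defined by the minors of a $2\times3$ matrix of linear forms. The quadrics would then involve at most six variables.

Hence $Y=X$. By the refined B\'ezout theorem, the degrees of the components of the intersection add up to at most $8$, so $X$ is the only component. The three quadrics therefore form a complete intersection of degree $8$, which equals $X$.
\end{proof}

\end{document}
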